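\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[american]{babel}

\title[An addition theorem in abelian groups]{An addition theorem and sets with few subsums in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We extend Balandraud's addition theorem from $\Z/p\Z$ to all abelian groups, for sets larger than an absolute constant. If $A\cap(-A)=\emptyset$ and $n\ge n_0$ elements of $A$ lie outside the period of the set of subsums $\Sigma(A)$, then
\[|\Sigma(A)|\ge\frac{n(n+1)}2-11.\]
The constant $11$ is best possible. Balandraud's bound $1+n(n+1)/2$ holds as soon as $A$ has no element of order $3$ or $5$. These results come from a stability theorem for sets with at most $n^2$ subsums, which also strengthens the original theorem in $\Z/p\Z$. As an application, we find the asymmetric critical number of every abelian group of large odd order.
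\end{abstract}

\maketitle

\section*{Introduction}

For subsets $X,Y$ of an abelian group $G$, we write $X+Y$ for their sumset, $jX$ for the sum of $j$ copies of $X$, and $\langle X\rangle$ for the subgroup generated by $X$. The \emph{period} of $X$ is the subgroup $\{g\mid X+g=X\}$. It is the notion that carries the Cauchy--Davenport theorem over to arbitrary abelian groups:

\begin{theo*}[Kneser \cite{Kn}, see \cite{Na}]
Let $X_1,\dots,X_j$ be finite non-empty subsets of $G$, and let $K$ be the period of their sum. Then
\[|X_1+\dots+X_j|\ge\sum_{i=1}^j|X_i+K|-(j-1)|K|.\]
\end{theo*}

Our aim is to take the same step for subsums.

\begin{defi}
For a finite set $A\subset G$, let $\Sigma(A)=\left\{\sum_{x\in I}x\mid I\subset A\right\}$, the empty sum included. We call $A$ \emph{asymmetric} if $A\cap(-A)=\emptyset$. We write $T_n=n(n+1)/2$.
\end{defi}

Completing work of Olson \cite{Ol}, Balandraud obtained the following bound by the polynomial method.

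\begin{theo*}[Balandraud \cite{Ba}]
Let $p$ be an odd prime and let $A\subset\Z/p\Z$ be asymmetric, with $|A|=n$. Then $|\Sigma(A)|\ge\min\{p,1+T_n\}$.
\end{theo*}

In a general abelian group, a quadratic bound was found by DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS}. Griffiths \cite{Gr} proved $|\Sigma(A)|\ge(\frac12-o(1))n^2$ when $A$ is asymmetric and $\Sigma(A)$ has trivial period. Balandraud, Girard, Griffiths and Hamidoune \cite{BGGH} reached $T_n$ or $T_n+1$ in groups of odd order, and $T_{n-1}+3$ in all finite groups. They need the stronger hypothesis that $|\Sigma(B)|\le|\langle B\rangle|/2$ for every non-empty $B\subset A$. For large zero-sum free sets, the least number of subsums has recently been determined by Liu \cite{Liu} and by Han, Liu and Zhong \cite{HLZ}.

Our main theorem assumes neither of these last two hypotheses. Define $\delta(G)$ by the first line that applies:
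\[\delta(G)=\begin{cases}
12&\text{if $G$ contains a copy of }(\Z/3\Z)^2,\\
5&\text{if $G$ contains a copy of }(\Z/5\Z)^2,\\
3&\text{if $G$ contains a copy of }\Z/5\Z,\\
2&\text{if $G$ contains a copy of }\Z/3\Z,\\
0&\text{otherwise.}
\end{cases}\]

\begin{theo}\label{main}
There is an absolute constant $n_0$ with the following property. Let $A$ be a finite asymmetric subset of an abelian group $G$, let $K$ be the period of $\Sigma(A)$, and suppose that $n=|A\setminus K|\ge n_0$. Then
\[|\Sigma(A)|\ge1+\frac{n(n+1)}2-\delta(G).\]
If $A$ has no element of order $3$ or $5$, the term $\delta(G)$ can be dropped. For each of the five values of $\delta(G)$, there are examples of equality with $n$ arbitrarily large.
\end{theo}

In particular $|\Sigma(A)|\ge T_n-O(1)$ for every $n$. We have not computed $n_0$, and we could not decide whether the exact bound $T_n-11$ holds for all $n$.

Theorem \ref{main} follows from a description of the sets with up to about twice the least number of subsums.

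\begin{defi}
A finite asymmetric set $A$ is \emph{admissible} if it does not meet the period of $\Sigma(A)$. Its \emph{length} is
\[\ell(A)=\min\ |H|\Big(1+\sum_{a\in A}|k_a|\Big),\]
taken over all finite subgroups $H$, elements $d\in G$ and integers $k_a$ such that $a\in k_ad+H$ for every $a\in A$. It is infinite if there is no such choice.
\end{defi}

The inequality $|\Sigma(A)|\le\ell(A)$ is immediate. We show that it is nearly an equality.

\begin{theo}\label{stab}
There are absolute constants $n_0$ and $C$ with the following property. Let $A$ be admissible, with $|A|=n\ge n_0$ and $|\Sigma(A)|\le n^2$, and put $E=\max\{0,|\Sigma(A)|-T_n\}$. Then either $|\Sigma(A)|=2|\Sigma(A\setminus\{a\})|$ for some $a\in A$, or
\[\ell(A)\le|\Sigma(A)|+C\left(1+\frac En\right).\]
\end{theo}

The range is optimal up to $O(n)$, and the error term is optimal up to the value of $C$ (Remark \ref{opt}). For sets of real numbers, stability theorems with an excess $E$ of linear size are due to Carpenter, Defant and Kravitz \cite{CDK} and to Chen \cite{Ch}. The first of these papers also gives a coarser description at quadratic scale. In $\Z/p\Z$, the structure of sets with $\Sigma(A)\neq\Z/p\Z$ and $n$ of order $\sqrt p$ was studied by Nguyen, Szemer\'edi and Vu \cite{NSV}.

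The first part of the article is about subsums in the groups $\Z\times H$, with $H$ finite. It also isolates the three groups that are responsible for $\delta(G)$.

The second part lifts a set with few subsums to such a group and proves both theorems. We use the translation function of Erd\H os, Heilbronn \cite{EH} and Olson \cite{Ol}, together with a theorem of Tao and Vu \cite{TV}. For zero-sum free sets, these tools were combined by Liu \cite{Liu}, and the idea of lengthening an interval of full cosets one element at a time appears in \cite{Liu,HLZ}. Here no subsum needs to have a unique representation, and reaching $n^2$ requires a further change of lift.

The third part gives the applications to $\Z/p\Z$ and to the asymmetric critical number.

\section{Some subsums in cylinders}

We start with a standard consequence of Kneser's theorem.

\begin{lem}\label{growth}
Let $S$ be a finite set containing $0$. If $jS\neq\langle S\rangle$, then $|jS|\ge j|S|/2$.
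\end{lem}

\begin{proof}
Let $K$ be the period of $jS$. If $S\subset K$, then $jS=K=\langle S\rangle$. So $|S+K|\ge2|K|$, and $|jS|\ge j(|S+K|-|K|)\ge j|S|/2$.
\end{proof}

\begin{defi}
A \emph{cylinder} is a group $\Gamma=\Z\times H$, where $H$ is a finite abelian group. We write $h=|H|$ and identify $H$ with $\{0\}\times H$. The \emph{level} $k(x)$ of $x\in\Gamma$ is its first coordinate. The \emph{slab} $\Gamma[u,v]$ is the set of elements of level in $[u,v]$. For a finite set $X\subset\Gamma$, we put
\[k(X)=\sum_{x\in X}k(x),\qquad w(X)=h\,k(X).\]
\end{defi}

Two remarks will be used repeatedly.
\begin{itemize}
\item[(S)] If $\sigma$ is the sum of the elements of $X$, then $\Sigma(X)=\sigma-\Sigma(X)$.
\item[(E)] If $\Gamma[u,v]\subset\Sigma(X)$, $x\notin X$ and $0\le k(x)\le v-u+1$, then $\Gamma[u,v+k(x)]\subset\Sigma(X\cup\{x\})$.
\end{itemize}

The next statement is a version for cylinders of a theorem of S\'ark\"ozy \cite{Sa}. The proof uses popular sums, as is usual for such results, and a reduction modulo the largest element, as in \cite{LS}.

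\begin{prop}\label{dense}
For every integer $M\ge1$ there is a constant $C_M$ with the following property. Let $X\subset\Gamma[1,W]$, with $m=|X|\ge C_M$ and $Wh\le Mm$. Then there is $X'\subset X$, with $|X'|\ge m-C_M$, such that $\Sigma(X')$ contains every element of $\langle X'\rangle$ of level between $C_MW$ and $k(X')-C_MW$.
\end{prop}

\begin{proof}
Assume that $m$ is large in terms of $M$, and put $J=200M$. Suppose that the levels of a subgroup form $q\Z$, with $q\ge1$, and that it has $h'$ elements of level $0$. Its index is $qh/h'$, and it has at most $Vh'/q$ elements in $\Gamma[1,V]$. Therefore
\begin{equation}\label{index}
[\Gamma:\langle D\rangle]\le Vh/|D|\qquad\text{for every non-empty }D\subset\Gamma[1,V].
\end{equation}

Starting from $X$, delete at most $J$ elements in such a way that the generated subgroup becomes smaller, and repeat this as long as possible. While $m/2$ elements remain, the index is at most $2M$ by \eqref{index}. So there are at most $\log_2(2M)$ steps. We obtain a set $X'$ which still generates $\Gamma'=\langle X'\rangle$ after the deletion of any $J$ elements.

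Let $X_1$ consist of $\lfloor m/4\rfloor$ elements of $X'$ of lowest levels, so that $k(X_1)\le k(X')/2$. By a pair we mean a set of two elements. Distinct pairs with the same sum are disjoint. Let $D$ be the set of elements that are the sum of at least $m/J$ pairs of $X_1$. There are at least $m^2/50$ pairs in $X_1$, and their sums lie in $\Gamma[1,2W]$, which has at most $2Mm$ elements. So at most $m^2/100$ pairs have their sum outside $D$, and $|D|\ge m/100$. By \eqref{index}, the subgroup $\Delta=\langle D\rangle$ has index at most $J$.

There is a set $Y\subset X'$ with $|Y|<J$ and $\Sigma(Y)+\Delta=\Gamma'$. Indeed, start from $Y=\emptyset$. While $\Sigma(Y)+\Delta\neq\Gamma'$, some element of the generating set $X'\setminus Y$ lies outside the period of $\Sigma(Y)+\Delta$, and adding it to $Y$ gains a coset of $\Delta$.

Let $e\in D$ have maximal level. Since $hk(e)\ge|D|$, we have $k(e)\ge W/(100M)$. The group $\Delta/\langle e\rangle$ has order at most $hk(e)\le2Mm$. The set $D$ maps injectively to it, and its image contains $0$ and generates it. With $j=401M$, Lemma \ref{growth} gives $jD+\langle e\rangle=\Delta$.

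Put $u=(J+2j)W$, and let $\gamma\in\Gamma'$ satisfy $u\le k(\gamma)\le k(X')/2$. The set $X_2=X'\setminus(X_1\cup Y)$ has $k(X_2)\ge k(X')/2-JW$. Subtracting its elements from $\gamma$ one at a time, we therefore reach some $\gamma'$ with $u\le k(\gamma')<u+W$. Write
\[\gamma'=y+z+ie,\qquad y\in\Sigma(Y),\quad z\in jD,\quad i\in\Z.\]
As $0\le k(y+z)\le u$, we have $0\le i\le100M(J+2j+1)$. Thus $z+ie$ is a sum of elements of $D$ whose number is bounded in terms of $M$. Each of them is the sum of at least $m/J$ disjoint pairs of $X_1$, so we can represent them successively by disjoint pairs avoiding $Y$. Hence $\gamma\in\Sigma(X')$. The levels above $k(X')/2$ follow from (S).
\end{proof}

We now bound $w(X)$ from below, refining a count made in \cite{BGGH,HLZ}.

\begin{lem}\label{weight}
Let $X\subset\Gamma$ consist of $n$ elements of non-negative level. Put $t=|X\cap H|$, $s=n-t$ and $u_i=|\Gamma[1,i]\setminus X|$, and let $r\in[0,h-1]$ be the remainder of $s$ modulo $h$. For every integer $i$ with $0\le ih\le s$,
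\begin{equation}\label{w}
w(X)\ge T_n-T_t+\frac{s(h-2t-1)}2+\frac{r(h-r)}2+u_i(s-ih).
\end{equation}
Equality holds if $X\setminus H$ consists of $s$ elements of lowest positive levels in $\Gamma$.
\end{lem}

\begin{proof}
Exactly $s-jh+u_j$ elements of $X$ have level greater than $j$, and $k(X)$ is the sum of these numbers over $j\ge0$. Keep the terms with $jh<s$. At least $(s-ih)/h$ of them have $j\ge i$, and so $u_j\ge u_i$. Hence
\[w(X)\ge h\sum_{0\le j<s/h}(s-jh)+u_i(s-ih)=\frac{s(s+h)}2+\frac{r(h-r)}2+u_i(s-ih),\]
with equality in the stated case. Finally, $T_n-T_t=s(s+2t+1)/2$.
\end{proof}

The critical case of \eqref{w} is $h=2t+1$. It is settled by the following lemma.

\begin{lem}\label{three}
Let $H$ be an abelian group of odd order $h>1$, and let $X_0\subset H$ be asymmetric with $(h-1)/2$ elements. If $H$ is $\Z/3\Z$, $\Z/5\Z$ or $(\Z/3\Z)^2$, then $|\Sigma(X_0)|=h-1$. Otherwise, the set of subsums of some non-empty subset of $X_0$ is a subgroup.
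\end{lem}

\begin{proof}
The set $X_0$ contains exactly one of $x$ and $-x$ for each $x\neq0$. Changing the sign of an element only translates the set of subsums, so we may choose the signs. The sets $\{1\}$, $\{1,2\}$ and $\{(0,1),(1,0),(1,1),(1,2)\}$ have all elements as subsums except $2$, $4$ and $(0,2)$ respectively.

Any other $H$ contains a cyclic group of order at least $7$, or $(\Z/5\Z)^2$, or $(\Z/3\Z)^3$. It is enough to show that $\Sigma(X_0)=H$ when $H$ is one of these groups.

In the cyclic case, take $X_0=[1,(h-1)/2]$ and note that $(h^2-1)/8\ge h-1$. In $(\Z/5\Z)^2$, the elements on two lines through $0$ give $16$ subsums, and so do those on two other lines. Since $16+16>25$, these two sets add up to $H$. In $(\Z/3\Z)^3$, let $P$ be a subgroup of order $9$ and choose the signs so that $X_0$ contains a coset $x+P\neq P$. For $j=1,2,3$, the sums of $j$ distinct elements of this coset take at least two values. As $\Sigma(X_0\cap P)$ misses only one element of $P$, the coset $jx+P$ is covered.
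\end{proof}

\section{The addition theorem}

From now on, implied constants are absolute, and ``large'' means larger than an absolute constant. We rely on two results. The second is the case $d=2$ of \cite[Theorem 1.21]{TV}.

\begin{theo}[DeVos, Goddyn, Mohar, \v S\'amal \cite{DGMS}]\label{DG}
Let $A$ be a finite subset of an abelian group and $K$ the period of $\Sigma(A)$. Then $|\Sigma(A)|\ge|K|+|A\setminus K|^2/64$.
\end{theo}

\begin{theo}[Tao, Vu \cite{TV}]\label{TaoVu}
There is an absolute integer $C_0$ with the following property. Let $S$ be a finite non-empty subset of an abelian group $G$, and let $l\ge1$ satisfy $l^2|S|\ge C_0|lS|$. Then there are a finite subgroup $H$, elements $d,x,x'\in G$ and an integer $V\ge0$ such that $P=H+\{-Vd,\dots,Vd\}$ has $(2V+1)|H|$ elements and
\[x+P\subset lS\subset x'+C_0P.\]
\end{theo}

If $B\subset A$, then $\Sigma(A)=\Sigma(B)+\Sigma(A\setminus B)$, so the period of $\Sigma(B)$ lies in that of $\Sigma(A)$. Changing signs in an asymmetric set translates its set of subsums. With Theorem \ref{DG}, this gives three properties of an admissible set $A$.
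\begin{itemize}
\item[(A1)] Passing to a subset and changing signs preserve admissibility.
\item[(A2)] If $A\neq\emptyset$, then $\Sigma(A)$ is not a subgroup.
\item[(A3)] We have $|\Sigma(A)|\ge|A|^2/64$, and $|A\cap H|\le8\sqrt{|H|}$ for every finite subgroup $H$.
\end{itemize}

\begin{defi}
A \emph{lift} of an asymmetric set $B\subset G$ consists of a cylinder $\Gamma=\Z\times H$, a homomorphism $\pi:\Gamma\to G$ that is injective on $H$, and a set $X\subset\Gamma$ of $|B|$ elements of non-negative level, such that $\pi(X)$ is obtained from $B$ by changing signs. An integer $R\ge1$ is a \emph{margin} of the lift if $\Gamma[R,k(X)-R]\subset\Sigma(X)$.
\end{defi}

Every lift satisfies $\ell(B)\le w(X)+h$. If $B$ is admissible, then $2t+1\le h$ and $t\le8\sqrt h$ in the notation of Lemma \ref{weight}. So the last three terms of \eqref{w} are non-negative, and
\begin{equation}\label{crude}
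w(X)\ge T_{|B|}-64h.
\end{equation}

\begin{lem}\label{inj}
Let $X$ be a lift of a non-empty admissible set $B$. If $\Sigma(X)$ contains a slab of $v$ levels, then every non-zero $\gamma\in\ker\pi$ has $|k(\gamma)|>v$. In particular $\pi$ is injective on this slab, and every margin $R$ satisfies
\[|\Sigma(B)|\ge w(X)-2hR.\]
\end{lem}

\begin{proof}
We have $k(\gamma)\neq0$ because $\pi$ is injective on $H$. If $|k(\gamma)|\le v$, then every element of $\Gamma$ is congruent modulo $\gamma$ to an element of the slab. This gives $\Sigma(\pi(X))=\pi(\Gamma)$, contrary to (A2).
\end{proof}

We first lift most of the set.

\begin{prop}\label{most}
Let $A$ be admissible, with $n=|A|$ large and $|\Sigma(A)|\le n^2$. Then some $B\subset A$ with $|B|\ge0.99n$ has a lift with a margin $R$ such that $hR=O(n)$.
\end{prop}

\begin{proof}
Put $\eta=10^{-3}$. Starting from $A$, delete at most $\eta n$ elements in such a way that the generated subgroup becomes smaller, and repeat this as long as possible. Each step at least halves the number of subsums, since a deleted element lies outside the new subgroup. By (A3), there are at most six steps. We obtain a set $A_1$, with $|A_1|\ge(1-6\eta)n$, which still generates $G_1=\langle A_1\rangle$ after the deletion of at most $\eta n$ elements.

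Take $I\subset A_1$ with $\lfloor\eta n/2\rfloor$ elements. As long as some element of $A_1\setminus I$ increases $|\Sigma(I)|$ by more than $2n/\eta$, add it to $I$. This happens at most $\eta n/2$ times. For the final set $I$, put
\[Z=\Sigma(I),\quad A_2=A_1\setminus I,\quad S=A_2\cup(-A_2)\cup\{0\},\quad\lambda(x)=|(Z+x)\setminus Z|.\]
Then $S$ generates $G_1$. The function $\lambda$ is even and subadditive, it is at most $2n/\eta$ on $S$, and
\begin{equation}\label{mean}
\sum_{x\in G_1}\big(|Z|-\lambda(x)\big)=\sum_{x\in G_1}|Z\cap(Z+x)|=|Z|^2.
\end{equation}

By (A2) there is some $g\in G_1\setminus\Sigma(A_1)$, and $g-\Sigma(A_2)$ is disjoint from $Z$. By (A3), both $Z$ and $G_1\setminus Z$ therefore have at least $cn^2$ elements, for an absolute $c>0$. Let $L=\lfloor c\eta n/6\rfloor$. On $LS$ we have $\lambda\le cn^2/3$, so \eqref{mean} gives $|LS|\le\frac32|Z|\le2n^2$. Moreover $LS\neq G_1$. Otherwise $G_1$ would be finite, and the mean of $\lambda$ on it would be $|Z|\,|G_1\setminus Z|/|G_1|\ge cn^2/2$.

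For $l\le L$, Lemma \ref{growth} applied to $lS$ with $j=\lfloor L/l\rfloor$ now gives $|lS|=O(ln)$. Since $|S|\ge n$, Theorem \ref{TaoVu} applies with an absolute constant $l$. With $W=2C_0V+1$, we get
\[S\subset lS-lS\subset H+\{-Wd,\dots,Wd\},\qquad W|H|=O(n).\]

Let $\Gamma=\Z\times H$ and $\pi(k,y)=kd+y$. By (A3), only $O(\sqrt n)$ elements of $A_2$ lie in $H$. Each of the others is, up to sign, the image of an element of $\Gamma[1,W]$. These elements are distinct because $A$ is asymmetric, and there are at least $(1-8\eta)n$ of them. Proposition \ref{dense}, with an absolute $M$, yields a subset $X'$ with $|X'|\ge0.99n$.

The levels of $\langle X'\rangle$ form a group $q\Z$ with $q\ge1$. So $\langle X'\rangle$ is itself a cylinder, with finite part $\langle X'\rangle\cap H$ and level $k/q$. In this cylinder $X'$ is the required lift, with margin $\lceil C_MW/q\rceil$.
\end{proof}

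We next deal with the elements that were left out.

\begin{prop}\label{all}
Let $A$ be admissible, with $n=|A|$ large and $|\Sigma(A)|\le n^2$. Then either
\begin{itemize}
\item[(i)] $A$ has a lift with a margin $R$ such that $hR=O(n)$,
\end{itemize}
or $|\Sigma(A)|\ge n^2-O(n)$ and one of the following holds:
\begin{itemize}
\item[(ii)] $|\Sigma(A)|=2|\Sigma(A\setminus\{a\})|$ for some $a\in A$;
\item[(iii)] $A$ has a lift with $h=O(n)$ and $w(X)\le n^2+O(n)$;
\item[(iv)] $A$ lies in a subgroup of even order at most $n^2+O(n)$.
\end{itemize}
\end{prop}

\begin{proof}
Take the lift $X$ of $B$ given by Proposition \ref{most}, and put
\[v=k(X)-2R+1,\qquad Q=\pi\big(\Gamma[R,k(X)-R]\big).\]
Suppose that $Q$ meets $Q+a$ for some $a\in A\setminus B$. Then $\pm a=\pi(x)$ with $0\le k(x)<v$. By (E), $X\cup\{x\}$ is a lift of $B\cup\{a\}$ with the same margin. We repeat this as long as possible, updating $B$, $X$, $v$ and $Q$. After changing signs we have $B=\pi(X)$, and $Q$ is disjoint from $Q\pm a$ for every $a$ in $F=A\setminus B$.

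Let $f=|F|\le n/100$. By Lemma \ref{inj} and \eqref{crude},
\[|Q|=hv\ge w(X)-O(n)\ge(n-f)^2/2-O(n)\ge0.48n^2.\]
In particular $v$ is large. If we define $\rho$ by $n^2=h(2v+\rho)$, then
\begin{equation}\label{rho}
\rho\le v/10\qquad\text{and}\qquad h\rho\le2fn+O(n).
\end{equation}

If $f=0$, then (i) holds. If $f\in\{1,2\}$, then $|\Sigma(A)|\ge2hv\ge n^2-O(n)$.

Let $F=\{a\}$. If (ii) fails, then $a\in\Sigma(B)-\Sigma(B)$, so $\pm a=\pi(x)$ with $0\le k(x)\le k(X)$. Then $w(X\cup\{x\})\le2w(X)\le2hv+O(n)\le n^2+O(n)$, which is (iii).

From now on $f\ge2$. Let $a,b\in F$ be distinct and let $\varepsilon=\pm1$. The sets $Q$, $Q+a$ and $Q+\varepsilon b$ lie in a translate of $\Sigma(A)$, and the first is disjoint from the other two. Hence
\begin{equation}\label{union}
|(Q+a)\cup(Q+\varepsilon b)|\le h(v+\rho)<2|Q|.
\end{equation}
So $a-\varepsilon b=\pi(\gamma)$ with $|k(\gamma)|<v$, and the union in \eqref{union} is a translate of the image of a slab of $v+|k(\gamma)|$ levels. Since this holds for all $a,b,\varepsilon$, the set $G_2=\pi(\Gamma)+\{0,a\}$ is a subgroup containing $A$.

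\emph{First case: for some $a,b,\varepsilon$, the map $\pi$ is not injective on that slab.} As in Lemma \ref{inj}, the union in \eqref{union} is then the whole coset $a+\pi(\Gamma)$. A third element $b'\in F$ would give $\Sigma(B\cup\{a,\varepsilon b,b'\})=G_2$, contrary to (A2). So $f=2$. The coset avoids $Q$, so $a\notin\pi(\Gamma)$, and
\[|G_2|=2|\pi(\Gamma)|\le2h(v+\rho)\le n^2+O(n).\]
This is (iv).

\emph{Second case: $\pi$ is injective on all these slabs.} Now \eqref{union} gives $|k(\gamma)|\le\rho$ for all $a,b,\varepsilon$. Fix distinct $a_0,b\in F$. Then $2a_0=(a_0+b)+(a_0-b)=\pi(\gamma_0)$ with $|k(\gamma_0)|\le2\rho$. Form the group
\[\Gamma^+=(\Gamma\oplus\Z z)/\langle2z-\gamma_0\rangle,\]
in which $\Gamma$ has index $2$. Extend $\pi$ and $k$ by $\pi(z)=a_0$ and $k(z)=k(\gamma_0)/2$.

The group $\Gamma^+$ is a cylinder. If $k(\gamma_0)$ is even, its level is $k$ and its finite part has order $h^+=2h$. Otherwise its level is $2k$ and $h^+=h$. The map $\pi$ is injective on the finite part: an element $z-\gamma$ of level $0$ in its kernel, with $\gamma\in\Gamma$, would give $a_0=\pi(\gamma)$ with $|k(\gamma)|\le\rho<v$, and $Q$ would meet $Q+a_0$.

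Every $a\in F$ equals $\pm\pi(x_a)$ for some $x_a\in\Gamma^+\setminus\Gamma$ with $0\le k(x_a)\le2\rho\le v/5$. So $X^+=X\cup\{x_a\mid a\in F\}$ is a lift of $A$. Let $\kappa$ be the least of the numbers $k(x_a)$, attained at $x$. Then $\Sigma(X\cup\{x\})$ contains every $\gamma\in\Gamma^+$ with $R+\kappa\le k(\gamma)\le k(X)-R$. By (E), $\Sigma(X^+)$ contains every $\gamma\in\Gamma^+$ with
\[R+\kappa\le k(\gamma)\le k(X^+)-R-\kappa.\]
Thus $X^+$ has a margin $R^+$ with $h^+R^+=2h(R+\kappa)$.

To get (i), it remains to prove that $h\kappa=O(n)$. For $f=2$, this follows from $\kappa\le2\rho$ and \eqref{rho}. For $f\ge3$, Lemma \ref{inj} gives
\[n^2\ge2h\big(k(X^+)-2R-2\kappa\big)\ge2h\big(v-1+(f-2)\kappa\big).\]
Hence $2(f-2)h\kappa\le h\rho+2h\le2fn+O(n)$, and again $h\kappa=O(n)$.
\end{proof}

When the excess is small, the margin can be reduced.

\begin{prop}\label{margin}
In case (i) of Proposition \ref{all}, put $E=\max\{0,|\Sigma(A)|-T_n\}$ and $U=1+E/n$. The lift has a margin $R'$ with $hR'=O(U)$. In particular $h=O(U)$ and $w(X)\le|\Sigma(A)|+O(U)$.
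\end{prop}

\begin{proof}
By Lemma \ref{inj}, $w(X)\le T_n+O(nU)$. In \eqref{w} we have $t\le8\sqrt h=O(\sqrt n)$, so $T_t=O(n)$ and $s\ge0.9n$. It follows that $h-2t-1=O(U)$, and that $u_i=O(U)$ whenever $ih\le n/2$. Using $t\le8\sqrt h$ again, we find an absolute constant $C_1$ such that $h\le C_1U$, and $u_i\le C_1U$ for these $i$. If $C_1U>n/1000$, we can take $R'=R$. Assume the contrary.

Let $\gamma$ have level $i\ge1$, with $ih\le n/2$. Among the $(i-1)h$ elements $x$ of $\Gamma[1,i-1]$, at most $h$ satisfy $2x=\gamma$, and at most $2u_i$ have $x\notin X$ or $\gamma-x\notin X$. So $\gamma$ is the sum of at least $(ih-4C_1U)/2$ disjoint pairs of $X$. In particular $\gamma\in\Sigma(X)$ if $4C_1U<hk(\gamma)\le n/2$.

Now let $n/2<hk(\gamma)\le hR$. By subtracting elements of level $\lceil n/(5h)\rceil$, we write $\gamma$ as a sum of $O(1)$ elements $\gamma'\in\Gamma$ with $n/5\le hk(\gamma')\le n/2$. Each $\gamma'$ is the sum of at least $n/20$ disjoint pairs of $X$. Choosing disjoint pairs successively gives $\gamma\in\Sigma(X)$.

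By (S), $R'=\lfloor4C_1U/h\rfloor+1$ is a margin. The last assertion follows from Lemma \ref{inj}.
\end{proof}

Both theorems of the introduction are now within reach.

\begin{proof}[Proof of Theorem \ref{stab}]
Apply Proposition \ref{all}. In case (i), Proposition \ref{margin} gives $\ell(A)\le w(X)+h\le|\Sigma(A)|+O(1+E/n)$. Case (ii) is the first alternative of the theorem. In cases (iii) and (iv), we have $\ell(A)\le n^2+O(n)\le|\Sigma(A)|+O(n)$, while $E\ge n^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $A\setminus K$ is admissible, and its subsums lie in $\Sigma(A)$. We may therefore assume that $A$ is admissible, that $|A|=n$, and that $|\Sigma(A)|\le T_n$.

Only case (i) of Proposition \ref{all} is possible. Proposition \ref{margin} gives a lift $X$ with $hR'=O(1)$ and $w(X)\le T_n+O(1)$. For large $n$, inequality \eqref{w} then forces $h=2t+1$, and $u_i=0$ whenever $ih\le n/2$. So $\Gamma[1,R']\subset X$, and by (S) the lift has margin $1$. Put $X_0=X\cap H$, and let $\tau$ be the sum of the elements of $X\setminus H$. We obtain
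\begin{equation}\label{exact}
\Sigma(X)=\Sigma(X_0)\ \cup\ \Gamma[1,k(X)-1]\ \cup\ \big(\tau+\Sigma(X_0)\big).
\end{equation}

If $h=1$, this is a slab with $k(X)+1\ge T_n+1$ elements, and Lemma \ref{inj} contradicts $|\Sigma(A)|\le T_n$. So $h>1$. By Lemma \ref{three} and (A2), $H$ is $\Z/3\Z$, $\Z/5\Z$ or $(\Z/3\Z)^2$, and $|\Sigma(X_0)|=h-1$. In particular $A$ has an element of order $3$ or $5$, which proves the second assertion of the theorem.

By Lemma \ref{inj}, every non-zero $\gamma\in\ker\pi$ has $|k(\gamma)|\ge k(X)$. So $\pi$ is injective on $\Gamma[0,k(X)-1]$, and
\begin{equation}\label{final}
|\Sigma(A)|\ge w(X)-1\ge T_n-T_t-1+\frac{r(h-r)}2.
\end{equation}
For $h=9,5,3$, the quantity $T_n-T_t-1$ equals $T_n-11$, $T_n-4$, $T_n-2$ respectively. To finish the proof of the inequality, it is enough to improve this quantity by $t$ when $h\in\{3,5\}$ and $G$ contains no copy of $(\Z/h\Z)^2$.

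If $r\neq0$, then $r(h-r)/2\ge t$, as required. Let $r=0$ and $s=jh$. If $X\setminus H\neq\Gamma[1,j]$, then $k(X)$ exceeds its least possible value, and we gain at least $h$. If $X\setminus H=\Gamma[1,j]$, then $\tau=(hT_j,0)$, and there are three possibilities.
\begin{itemize}
\item If $\pi(\tau)=0$, then $\pi(T_j,0)$ is killed by $h$. It lies outside $\pi(H)$ because $0<T_j<k(X)$. So $G$ contains $(\Z/h\Z)^2$, which we excluded.
\item If $\pi(\tau)\in\pi(H)\setminus\{0\}$, then the images of the first and last sets in \eqref{exact} cover $\pi(H)$. So $\Sigma(\pi(X))=\pi(\Gamma)$, contrary to (A2).
\item If $\pi(\tau)\notin\pi(H)$, then $\pi$ is injective on $\Gamma[0,k(X)]$, and the last set in \eqref{exact} gives $h-1\ge t$ further subsums.
\end{itemize}

We turn to the examples. Related zero-sum free sets made of full cosets appear in \cite{Liu,HLZ}. Let $H$ be one of the three groups, let $t=(h-1)/2$, and write $n=t+jh+r$ with $j\ge2$ and $0\le r<h$. Let $X\subset\Z\times H$ consist of an asymmetric set $X_0\subset H$ of size $t$, the slab $\Gamma[1,j]$, and $r$ elements of level $j+1$.

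For $1\le i\le h-1$, the sums of $i$ distinct elements of level $1$ take at least two values. Adding $\Sigma(X_0)$, which misses only one element of $H$, we cover $\Gamma[1,h-1]$. Applying (E) to the other elements in order of increasing level proves \eqref{exact} for this $X$.

Let $A$ be the image of $X$ in $G=\Gamma/\langle\tau\rangle$, a group of order $w(X)$. Since $k(X)\ge3T_j>2(j+1)$, the set $A$ is asymmetric and has $n$ elements. By \eqref{exact}, $\Sigma(A)$ misses exactly one element of $G$. So its period is trivial, and equality holds throughout \eqref{final}. As $G/H$ is cyclic of order $k(X)=hT_j+r(j+1)$, we get:
\[\begin{array}{c|c|c|c}
H&\text{parameters}&\delta(G)&|\Sigma(A)|\\\hline
(\Z/3\Z)^2&r=0&12&T_n-11\\
\Z/5\Z&r=0&5&T_n-4\\
\Z/5\Z&r=1,\ 15\mid j&3&T_n-2\\
\Z/3\Z&r=1,\ 15\mid j&2&T_n-1
\end{array}\]
In the second row $G=\Z/5T_j\Z\times\Z/5\Z$, and in the last two rows $k(X)\equiv1\pmod{15}$. For $\delta(G)=0$, take $[1,n]\subset\Z$.
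\end{proof}

\begin{rem}
The examples attain \eqref{final} for every large $n$. So the least number of subsums of an admissible set of large size $n$, over all abelian groups, is exactly
\[T_n-\max\left\{11-\frac{r(9-r)}2,\ 4-\frac{r'(5-r')}2\right\},\]
where $r$ and $r'$ are the remainders of $n-4$ modulo $9$ and of $n-2$ modulo $5$. The value for $h=3$ is never smaller than the value for $h=9$.
\end{rem}

\begin{rem}\label{opt}
Two families in $\Z$ show that Theorem \ref{stab} is sharp. For large $n$, neither satisfies its first alternative.

For $1\le j\le n/4$, the set $[j+1,j+n]$ has $E\le jn+1$ and $\ell(A)-|\Sigma(A)|\ge2j$. So the error term has the right order.

For odd $x$ with $1\le x\le T_{n-2}$, the set $\{2,4,\dots,2(n-2),x,x+2\}$ has $n^2-3n+6+x$ subsums, and $\ell(A)-|\Sigma(A)|=x-1$. So $n^2$ cannot be replaced by $n^2+n\,\omega(n)$ with $\omega(n)\to\infty$.
\end{rem}

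\section{Applications}

\subsection{Sets with few subsums in $\Z/p\Z$}

For $x\in\Z/p\Z$, let $|x|$ be the least absolute value of an integer representing $x$. For $A\subset\Z/p\Z$, put
\[\|A\|=\min_{\mu\neq0}\sum_{a\in A}|\mu a|.\]
An asymmetric set of size $n$ satisfies $\|A\|\ge T_n$ and $|\Sigma(A)|\le1+\|A\|$. Up to a small error, $T_n$ can be replaced by $\|A\|$ in Balandraud's bound until that bound has almost doubled.

\begin{theo}\label{prime}
Let $p$ be an odd prime and let $A\subset\Z/p\Z$ be asymmetric, with $n=|A|$ large and $\Sigma(A)\neq\Z/p\Z$.
\begin{itemize}
\item[(a)] If $|\Sigma(A)|\le n^2-n+1$, then
\[\|A\|\le|\Sigma(A)|+O\left(1+\frac{|\Sigma(A)|-T_n}n\right).\]
\item[(b)] If $|\Sigma(A)|\le T_n+n-7$, then $\Sigma(A)$ is an arithmetic progression and $|\Sigma(A)|=1+\|A\|$.
\end{itemize}
\end{theo}

\begin{proof}
The set $A$ is admissible, so Proposition \ref{all} applies. Case (iv) is impossible. Case (ii) would give $|\Sigma(A)|\ge2(1+T_{n-1})=n^2-n+2$ by Balandraud's theorem. In the two other cases $h=O(n)$ and $p>T_n$, so $h=1$ and $\|A\|\le k(X)$. We deduce (a) as in the proof of Theorem \ref{stab}.

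In (b) we are in case (i). By Proposition \ref{margin}, $X$ is a set of positive integers with margin $O(1)$ and $k(X)\le T_n+n+O(1)$. By \eqref{w}, it omits at most one integer of $[1,n/3]$. So every $j\in[3,n/3]$ either lies in $X$ or is the subsum $1+(j-1)$, and $3$ is a margin.

If $X$ omitted $1$ or $2$, we would have $k(X)\ge T_n+n-1$, and Lemma \ref{inj} would give $|\Sigma(A)|\ge k(X)-5\ge T_n+n-6$. Hence $1,2\in X$ and $\Sigma(X)=[0,k(X)]$. The map $\pi$ is injective on this interval by Lemma \ref{inj}, and (b) follows.
\end{proof}

The bound $n^2-n+1$ in (a) is exact. For fixed $n$ and large $p$, the set $\{1,\dots,n-1,\lfloor\sqrt p\rfloor\}$ has $n^2-n+2$ subsums, and $\|A\|$ tends to infinity with $p$. Part (b) is a counterpart modulo $p$ of \cite[Theorem 1.1]{CDK}.

\subsection{The asymmetric critical number}

Following \cite{Ba}, let $acr(G)$ be the least $l$ such that every asymmetric set $A\subset G$ with $|A|\ge l$ satisfies $\Sigma(A)=G$. It is computed there for groups of prime order. We will need \cite[Theorem 6]{Ba}, which we recall. Take a sequence of non-zero elements of $\Z/p\Z$, with $p$ an odd prime, and let $l_1\ge l_2\ge\cdots$ be the numbers of its terms in the various classes $\{x,-x\}$. Then it has at least $\min\{p,1+\sum_i il_i\}$ subsums.

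\begin{theo}
Let $G$ be an abelian group of large odd composite order. Let $q$ be the least prime factor of $|G|$, and put $m=|G|/q$. Then
\[acr(G)=\begin{cases}
\frac{m-1}2+q&\text{if $m$ is prime and }q<m\le3q+2,\\[2pt]
\frac{m-1}2+q-1&\text{otherwise.}
\end{cases}\]
\end{theo}

\begin{proof}
Put $\nu=\frac{m-1}2+q-2$. Take a maximal asymmetric subset of a subgroup of index $q$, together with $q-2$ elements of one other coset. This set has size $\nu$, and its subsums miss a coset.

In the first case of the theorem, take instead a subgroup of order $q$ and identify the quotient with $\Z/m\Z$. Take a maximal asymmetric subset of this subgroup, the whole coset $1$, and $(m-2-q)/2\le q$ elements of the coset $2$. This set has size $\nu+1$, and its subsums miss the coset $m-1$. Both sets are asymmetric, so the lower bounds follow.

Conversely, let $A$ be asymmetric with $\Sigma(A)\neq G$ and $n=|A|\ge\nu+1$. We must show that $n=\nu+1$ and that we are in the first case. Let $K$ be the period of $\Sigma(A)$, let $j\ge q$ be its index, and put $s=|A\setminus K|$. Kneser's theorem, applied to the sets $\{0,a\}$, gives $s\le j-2$. So
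\[n\le\frac{|K|-1}2+s\le\frac{mq}{2j}+j-\frac52=\nu+(j-q)\left(1-\frac m{2j}\right).\]
Hence $j>q$ and $j>m/2$, so that $|K|<2q$. By Theorem \ref{DG}, $m/2\le n\le q+8\sqrt{mq}$, and therefore $m=O(q)$. As $|G|$ is large, $q$ is large and $m<q^2$. So $m$ is prime, $\delta(G)=0$, and either $|K|=q<m$ or $|K|=1$.

Suppose that $|K|=q<m$. The image of $A\setminus K$ in $\Z/m\Z$ is a sequence of $s$ terms with all $l_i\le q$, and its subsums do not cover $\Z/m\Z$. Thus
\[m-2\ge\sum_i il_i\ge s+(s-q)+\max\{0,s-2q\}.\]
This gives $s\le(m+q-2)/2$, and so $n\le\nu+1$. Equality forces $s=(m+q-2)/2\le2q$, that is, $m\le3q+2$.

Suppose finally that $|K|=1$. Theorem \ref{main} gives $1+T_n\le mq-1$, so
\[(2n+1)^2<8mq\le(m+2q)^2.\]
By parity $2n+1\le m+2q-2$, and so $n=\nu+1$. Then $(m+2q-2)^2<8mq$, which gives $(m-2q)^2<12m$. For large $m$ this implies $q<m<3q$.
\end{proof}

\end{document}
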